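\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Two functors that differ by a sign]{On two group functors that differ by a sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich and Moravec (2019) compared Liedtke's groups $K(G,3)$ and $\tilde K(G,3)$ with a group $\tau(G)$ containing the non-abelian exterior square of $G$. They proved that suitable inverting automorphisms make $\tau(G)$ a central extension of $K(G,3)$, or even isomorphic to $\tilde K(G,3)$. We give a short proof of both results. It rests on the observation that $\tau(G)$ is obtained from the definition of $\tilde K(G,3)$ by changing one sign. No theory of non-abelian tensor products is needed.
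\end{abstract}

\maketitle

\section{Introduction}

\noindent
The groups $K(G,n)$ and $\tilde K(G,n)$ arose in Liedtke's work on fundamental groups of Galois closures of generic projections of surfaces. He showed in \cite{Lie} that $\tilde K(G,n)$ maps onto $K(G,n)$ with central kernel $H_2(G,\Z)$. Dietrich and Moravec \cite{DM} found that for $n=3$ these groups are closely related to a group $\tau(G)$, which comes from Rocco's approach \cite{Roc} to the tensor square of Brown and Loday \cite{BL}. Their main result has two parts. First, an automorphism of $G$ that inverts $G/G'$ gives a central extension
\[1\longrightarrow H_2(G,\Z)\longrightarrow\tau(G)\longrightarrow K(G,3)\longrightarrow 1,\]
see \cite[Theorem 4.3 and Corollary 4.4]{DM}. Second, if $G=H/M$ is finite with Schur cover $H$, and an automorphism of $H$ inverts both $H/H'$ and $M$, then $\tau(G)\cong\tilde K(G,3)$, see \cite[Theorem 5.1]{DM}.

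The proof in \cite{DM} joins two separate theories. For $\tau$ it uses Rocco's identification of the tensor square and his description of the kernels of induced maps \cite[Propositions 2.5 and 2.6]{Roc}, a centrality result \cite[Proposition 2.5]{BL}, and the isomorphism $G\wedge G\cong H'$ of \cite[Corollary 2]{BJR}. For $\tilde K$ it uses Liedtke's theorem on covers \cite[Theorem 3.2]{Lie}. Our purpose is to give a proof that needs none of these. We show that $\tau(G)$ and $\tilde K(G,3)$ are the cases $\e=1$ and $\e=-1$ of one construction. A single elementary lemma then serves for both groups, and the automorphism is only used to change the sign. Apart from elementary group theory, we quote Hopf's formula for the Schur multiplier and one textbook fact on free products.

In Section \ref{sec:prelim}, we define the groups and prove that lemma. In Section \ref{sec:explicit}, we describe $\tau(G)$ and $\tilde K(G,3)$ by triples, first over a free group and then over a Schur cover; no automorphism is assumed there. The two parts of the main result are deduced in Sections \ref{sec:epi} and \ref{sec:iso}.

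Several ingredients are due to others. Up to the order of the coordinates, the group $T(G)$ and the map $\Phi$ below go back to Sidki \cite{Sid}; for the connection with $\tau(G)$ and the Schur multiplier, found by Sidki and Rocco, see the account in \cite{LO}. Proposition \ref{prop:free} is a form of a theorem of Miller \cite{Mil}, and we prove it by carrying out her free product argument inside $\tau(F)$. For $\e=-1$, Lemma \ref{lem:T} and Proposition \ref{prop:cover} rework the case $n=3$ of \cite[Theorems 2.2 and 3.2]{Lie}. The idea of applying the automorphism to the third coordinate is taken from \cite[Lemma 4.5 and Theorem 5.1b)]{DM}. What we add is the common description in Proposition \ref{prop:pres} and the resulting simultaneous treatment of the two functors.

\section{Definitions and preliminary facts}\label{sec:prelim}

\noindent
Groups may be infinite, except where Schur covers occur. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, so that
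\[[xy,z]=[x,z]^y[y,z]\quad\text{and}\quad [x,yz]=[x,z][x,y]^z.\]
In particular, subgroups $A$ and $B$ always normalise $[A,B]$. In a free product $A\star B$, the subgroup $[A,B]$ is free on the commutators $[a,b]$ with $1\ne a\in A$ and $1\ne b\in B$, see \cite[Chapter I, \S1.3, Proposition 4]{Ser}.

\subsection{Liedtke's groups, with a sign}
Let $G=F/N$ with $F$ free. Liedtke's groups are
\[K(G,3)=\{(a,b,c)\in G^3: abc\in G'\}\quad\text{and}\quad \tilde K(G,3)=K(F,3)/K(N,3)^{F^3},\]
where the exponent denotes normal closure. Everything below holds for every choice of the free presentation. For a normal subgroup $N$ of any group $X$ and a sign $\e=\pm1$, put
\[T_\e(X,N)=\{(a,b,a^\e b^\e d): a,b\in N,\ d\in[N,X]\}\quad\text{and}\quad T_\e(X)=T_\e(X,X).\]
Then $T_-(G)=K(G,3)$, and $T_+(G)$ is the group called $T(G)$ in \cite{DM}.

\begin{lemma}\label{lem:T}
Let $N\unlhd X$ and $\e=\pm1$.
\begin{enumerate}[\rm a)]
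\item The set $T_\e(X,N)$ is a normal subgroup of $X^3$. It is the normal closure in $T_\e(X)$ of the triples $(n,1,n^\e)$ and $(1,n,n^\e)$ with $n\in N$.
\item Reduction modulo $N$ gives a central extension
\[1\longrightarrow (N\cap X')/[N,X]\longrightarrow T_\e(X)/T_\e(X,N)\longrightarrow T_\e(X/N)\longrightarrow1.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $N/[N,X]$ is central in $X/[N,X]$, the map
\[\sigma\colon N^3\to N/[N,X],\quad (a,b,c)\mapsto b^{-\e}a^{-\e}c\,[N,X],\]
is a homomorphism and is invariant under conjugation by $X^3$. Its kernel is $T_\e(X,N)$. Hence $T_\e(X,N)$ is normal in $X^3$, and $N^3$ is central modulo $T_\e(X,N)$.

a) The normal closure in question lies in $T_\e(X,N)$. For $n\in N$ and $x\in X$ it contains
\[[(n^\e,1,n),(1,x^\e,x)]=(1,1,[n,x]).\]
Thus it contains $(a,1,a^\e)(1,b,b^\e)(1,1,d)$ for all $a,b\in N$ and $d\in[N,X]$.

b) Reduction maps $T_\e(X)$ onto $T_\e(X/N)$. The kernel consists of the triples $(a,b,a^\e b^\e d)$ with $a,b\in N$ and $d\in N\cap X'$. It lies in $N^3$, and $\sigma$ maps it onto $(N\cap X')/[N,X]$.
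\end{proof}

\subsection{The group $\tau(G)$}
Let $g\mapsto g^\ast$ be an isomorphism from $G$ onto a second copy $G^\ast$. The group $\tau(G)$ is the quotient of $G\star G^\ast$ by the relations
\begin{equation}\label{eq:rel}
[x,y^\ast]^z=[x^z,(y^z)^\ast]=[x,y^\ast]^{z^\ast}\quad\text{and}\quad[x,x^\ast]=1\qquad(x,y,z\in G).
\end{equation}
Its subgroup $G\wedge G=[G,G^\ast]$ is the \emph{non-abelian exterior square}. This subgroup is normal, and $z$ and $z^\ast$ act on it in the same way.

The assignments $g\mapsto(g,1,g)$ and $g^\ast\mapsto(1,g,g)$ send $[x,y^\ast]$ to $(1,1,[x,y])$. They therefore respect \eqref{eq:rel} and define a homomorphism $\Phi\colon\tau(G)\to G^3$. The third coordinate of $\Phi$ restricts to an epimorphism
\[\kappa\colon G\wedge G\to G',\quad [x,y^\ast]\mapsto[x,y].\]
As $G$ and $G^\ast$ commute modulo $G\wedge G$, every element of $\tau(G)$ has the form $ab^\ast w$ with $a,b\in G$ and $w\in G\wedge G$. From $\Phi(ab^\ast w)=(a,b,ab\,\kappa(w))$ we read off
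\begin{equation}\label{eq:Phi}
\im\Phi=T_+(G)\quad\text{and}\quad\ker\Phi=\ker\kappa.
\end{equation}

\subsection{Schur covers}
If $G=F/N$ with $F$ free, then Hopf's formula states that
\[H_2(G,\Z)\cong(N\cap F')/[N,F],\]
see \cite[Theorem II.5.3]{Bro}. For finite $G$ this group is finite and isomorphic to the Schur multiplier $H^2(G,\mathbb{C}^\times)$, see \cite[Chapter 2]{Kar}. A \emph{Schur cover} of a finite group $G$ is a group $H$ with a subgroup $M\leq H'\cap Z(H)$ such that $H/M=G$ and $M\cong H_2(G,\Z)$.

\section{Descriptions by triples}\label{sec:explicit}

\subsection{Free groups}
We first determine $\tau(F)$ for a free group $F$.

\begin{proposition}\label{prop:free}
If $F$ is free, then $\Phi\colon\tau(F)\to T_+(F)$ is an isomorphism.
\end{proposition}

\begin{proof}
For $x,y,z\in F$ we have
\begin{equation}\label{eq:two}
[x^{z^\ast},y^\ast]=[x^z,y^\ast]\quad\text{and}\quad[y,x^\ast]=[x,y^\ast]^{-1}.
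\end{equation}
The first identity is the second equality of \eqref{eq:rel}, with $y^{z^{-1}}$ in place of $y$. The other follows from $1=[xy,x^\ast y^\ast]=[x,y^\ast]^y[y,x^\ast]^{y^\ast}=([x,y^\ast][y,x^\ast])^y$.

By \eqref{eq:Phi}, it suffices to show that $\kappa$ is injective on $[U,U^\ast]\leq\tau(F)$ whenever $U$ is generated by finitely many elements of a fixed basis of $F$. We use induction on their number, the case $U=1$ being trivial. Write $U=A\star B$, where $B$ is generated by one of these elements and $A$ by the others, and put
\[P=[A,A^\ast],\quad C=[A,B^\ast],\quad S=\langle U,U^\ast\rangle.\]

We claim that $[U,U^\ast]=PC$. Since $z$ and $z^\ast$ act alike on $F\wedge F$, a subgroup of $[U,U^\ast]$ is normal in $S$ as soon as $A$ and $B^\ast$ normalise it. In particular, $C\unlhd S$. If $x,z\in A$, then by \eqref{eq:two} both $x$ and $x^{z^\ast}$ commute with $B^\ast$ modulo $C$, and hence so does $x^{-1}x^{z^\ast}=[x,z^\ast]$. Thus $B^\ast$ normalises $PC$. So does $A$, whence $PC\unlhd S$. Now $[B,A^\ast]=C$ by \eqref{eq:two}, and $[B,B^\ast]=1$ because $B$ is cyclic. Modulo $PC$, each of $A$ and $B$ therefore commutes with each of $A^\ast$ and $B^\ast$, which proves the claim.

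Suppose that $\kappa(pc)=1$ with $p\in P$ and $c\in C$. The retraction $U\to A$ that kills $B$ fixes $\kappa(p)\in A$ and kills $\kappa(c)\in[A,B]$, so $\kappa(p)=\kappa(c)=1$. By induction, $p=1$. Since $[A,B]$ is free on the commutators $[a,b]$ with $a,b\ne1$, the rule $[a,b]\mapsto[a,b^\ast]$ defines a left inverse of $\kappa|_C$. Hence $c=1$.
\end{proof}

\subsection{Free presentations}
We can now see that the two functors differ only by a sign.

\begin{proposition}\label{prop:pres}
If $G=F/N$ with $F$ free, then
\[\tau(G)\cong T_+(F)/T_+(F,N)\quad\text{and}\quad\tilde K(G,3)=T_-(F)/T_-(F,N).\]
The isomorphism turns $\Phi\colon\tau(G)\to T_+(G)$ into reduction modulo $N$.
\end{proposition}

\begin{proof}
The relations \eqref{eq:rel} for $G$ are the images of those for $F$, so $\tau(G)$ is the quotient of $\tau(F)$ by the normal closure of $N\cup N^\ast$. The isomorphism of Proposition \ref{prop:free} maps this normal closure onto $T_+(F,N)$, by Lemma \ref{lem:T}a). The assertion about $\Phi$ is clear on generators.

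The group $K(N,3)$ contains all $(n,1,n^{-1})$ and $(1,n,n^{-1})$ with $n\in N$, and it lies in $T_-(F,N)$ because $N'\leq[N,F]$. By Lemma \ref{lem:T}a), its normal closure in $F^3$ is $T_-(F,N)$.
\end{proof}

\subsection{Passing to a Schur cover}
For finite groups, a comparison of orders allows us to replace $F$ by a Schur cover.

\begin{proposition}\label{prop:cover}
If $G=H/M$ is finite with Schur cover $H$, then
\[\tau(G)\cong T_+(H)/T_+(H,M)\quad\text{and}\quad\tilde K(G,3)\cong T_-(H)/T_-(H,M).\]
\end{proposition}

\begin{proof}
Write $G=F/N$ with $F$ free, and lift $F\to G$ to $\varphi\colon F\to H$. Then $\varphi(N)\leq M$ and $H=\varphi(F)M$. As $M$ is central, we have $M\leq H'=\varphi(F)'$, so $\varphi$ is surjective. For either sign, $\varphi$ thus induces an epimorphism
\[T_\e(F)/T_\e(F,N)\longrightarrow T_\e(H)/T_\e(H,M).\]
By Lemma \ref{lem:T}b) and Hopf's formula, both groups have order $|M|\,|T_\e(G)|$. The map is therefore an isomorphism, and Proposition \ref{prop:pres} completes the proof.
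\end{proof}

\section{Relating $\tau(G)$ with $K(G,3)$}\label{sec:epi}

\subsection{Changing the sign}
As in \cite{DM}, an automorphism of $X$ that induces inversion on $X/X'$ is called an \emph{AI-automorphism}. For any automorphism $\alpha$ of $X$, let $\hat\alpha$ be the automorphism $(a,b,c)\mapsto(a,b,\alpha(c))$ of $X^3$.

\begin{lemma}\label{lem:sign}
Let $N\unlhd X$. If $\alpha(N)=N$ and $\alpha$ induces inversion on $N/[N,X]$, then $\hat\alpha$ maps $T_+(X,N)$ onto $T_-(X,N)$. In particular, if $\alpha$ is an AI-automorphism, then $\hat\alpha$ maps $T_+(X)$ onto $T_-(X)$.
\end{lemma}

\begin{proof}
For $a,b\in N$, the image of the coset $ab[N,X]$ under $\alpha$ is $a^{-1}b^{-1}[N,X]$.
\end{proof}

\subsection{The central extension}
The following is \cite[Theorem 4.3 and Corollary 4.4]{DM}; here $G$ need not be finite.

\begin{theorem}\label{thm:ext}
Let $\alpha$ be an AI-automorphism of a group $G$. Then $g\mapsto(g,1,\alpha(g))$ and $g^\ast\mapsto(1,g,\alpha(g))$ define a homomorphism $\Phi_\alpha\colon\tau(G)\to G^3$ with image $K(G,3)$ and kernel $\ker\kappa$. It yields a central extension
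\[1\longrightarrow H_2(G,\Z)\longrightarrow\tau(G)\longrightarrow K(G,3)\longrightarrow1.\]
\end{theorem}

\begin{proof}
We have $\Phi_\alpha=\hat\alpha\circ\Phi$, so the image and kernel are given by \eqref{eq:Phi} and Lemma \ref{lem:sign}. Write $G=F/N$ with $F$ free. By Proposition \ref{prop:pres} and Lemma \ref{lem:T}b), the kernel of $\Phi$ is central and isomorphic to $(N\cap F')/[N,F]\cong H_2(G,\Z)$.
\end{proof}

\section{The isomorphism}\label{sec:iso}

\noindent
We finish with both assertions of \cite[Theorem 5.1]{DM}. Recall that $T=T_+$.

\begin{theorem}\label{thm:iso}
Let $G=H/M$ be a finite group with Schur cover $H$. If $H$ has an AI-automorphism $\alpha$ with $\alpha(m)=m^{-1}$ for all $m\in M$, then
\[\tau(G)\cong T(H)/T(M)\cong\tilde K(G,3).\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sign}, the automorphism $\hat\alpha$ maps $T_+(H)$ onto $T_-(H)$, and $T_+(H,M)$ onto $T_-(H,M)$. Proposition \ref{prop:cover} now gives
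\[\tau(G)\cong T_+(H)/T_+(H,M)\cong T_-(H)/T_-(H,M)\cong\tilde K(G,3).\]
Finally, $T_+(H,M)=T(M)$ because $[M,H]=1$.
\end{proof}

\end{document}
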